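\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mh}{\hat{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rbb}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{The static many-body problem for black holes and relativistic liquid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a static, asymptotically flat spacetime containing finitely many black holes and finitely many perfect fluid bodies with stiff cores contains exactly one object. It is either the Schwarzschild black hole or a spherical star. In particular, such a body cannot be at rest outside a black hole. There is no symmetry, separation or smallness assumption. The bodies may have any shape and topology, each may have its own equation of state, and the equation of state in the outer layers is arbitrary. The proof combines Witten's mass identity with a Hardy inequality for harmonic spinors that can be applied to one body at a time.
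\end{abstract}

\maketitle

\section{Introduction}

\subsection{Static Einstein--Euler equations}
For a static metric $-V^2dt^2+g$ on $\Rbb\times M$, the Einstein--Euler equations read
\begin{align}
V\Ric&=\nabla^2V+4\pi(\rho-p)Vg, \label{eq:ric}\\
\Delta V&=4\pi(\rho+3p)V, \label{eq:lap}\\
V\,dp&=-(\rho+p)\,dV. \label{eq:euler}
\end{align}
Here $g$ is a Riemannian metric on the $3$-manifold $M$, $\rho$ is the proper energy density and $p$ is the pressure. The scalar curvature of $g$ is $R=16\pi\rho$. A \emph{body} is a component of $\{p>0\}$. It is a \emph{liquid} if $\rho$ stays positive up to its surface; gases are also allowed below. A \emph{black hole} is a component of $\partial M$, where $V=0$.

The a priori estimates of Oliynyk \cite{O17} were followed by local existence theorems for relativistic liquid bodies, first on a fixed spacetime \cite{O19} and then with self-gravity; see, for example, \cite{MS}. It is natural to ask which states of rest are available to a system of such bodies. One expects that two objects can never balance. However, general relativity has no notion of force with which to argue, and the statement is false for elastic bodies \cite{AS}.

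Our main result, Theorem \ref{thm:main}, states that \emph{a static system of black holes and fluid bodies with stiff cores is a single Schwarzschild black hole or a single spherical star}. It applies, for example, when each body either has constant density and satisfies the dominant energy condition $p\le\rho$, or has a sound speed satisfying
\begin{equation}\label{eq:sound}
\frac43\,\frac p\rho\Bigl(1+\frac p\rho\Bigr)\le\frac{dp}{d\rho}\le1 .
\end{equation}
The lower bound says that the adiabatic index is at least $\frac43(1+p/\rho)^2$. It holds for every liquid of the type studied in \cite{O17} up to a pressure that depends only on the equation of state. For Christodoulou's hard phase $\rho=\rho_0+p$ \cite{Ch}, it holds for $p\le\rho_0$. No condition is needed in the outer layers, where $6p/\rho$ is less than the redshift $V^{-1}-1$, so these may contain soft matter, phase transitions and density inversions. The precise hypothesis is (A.4) in Section \ref{sec:assume}.

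The difficulty is that $V$ takes a different value on the surface of each object. The classical uniqueness proofs use a maximum principle to compare $|\nabla V|^2$ with its value in a spherical solution. When there are several objects, this gives the required bound only on the one where the maximum is attained.

We use no pointwise bound on $|\nabla V|$. Witten's identity, with suitable weights, shows that a sum of integrals, one for each body, is nonpositive. The weights contain the squared norm of the Witten spinor. The new step is to show that \emph{each} of these integrals is nonnegative. All that a body needs to know about its surroundings is that $(1-V)^4g$ has nonnegative scalar curvature, and this is true whatever other objects are present. We turn this fact into a Hardy inequality, Lemma \ref{lem:hardy}, which can be tested with a function supported in one body. We then construct weights and a test function for which the Witten integrand dominates the Hardy integrand for every value of $|\nabla V|$.

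\subsection{Comparison with earlier results}
In vacuum, Bunting and Masood-ul-Alam \cite{BM} showed that there is only one static black hole. Configurations of several stationary vacuum black holes have recently been excluded in the axisymmetric and analytic settings \cite{HKWX,HLZ}. With a positive cosmological constant, static ones exist \cite{Mc}.

Spherical symmetry of a static star was proved by Lindblom \cite{Li} for constant density, and by Beig and Simon \cite{BSi} and Lindblom and Masood-ul-Alam \cite{LM} under inequalities on the equation of state. One of the inequalities in \cite{LM} is our stiffness condition with the index $\frac65$ in place of $\frac43$. Masood-ul-Alam \cite{Ma} treated general monotone equations of state; see also the account in \cite{Si}. These works have no horizons, and they describe the fluid by one equation of state and one surface potential, so that $\rho$ and $p$ are functions of $V$ on all of $M$. Theorem \ref{thm:main} requires neither, but it does not contain \cite{Ma}, because we restrict the core.

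For general matter, static many-body configurations have been excluded under separation hypotheses. M\"uller zum Hagen \cite{Mu} considered axisymmetric bodies, Beig and Schoen \cite{BSc} assumed a noncompact totally geodesic surface disjoint from the bodies, and Cederbaum and Galloway \cite{CG} assumed that each body lies inside its own photon sphere.

The closest result on a black hole with a fluid body is due to Shiromizu, Yamada and Yoshino \cite{SYY}. They exclude one star with connected surface, assuming an inequality on the horizon which they interpret as saying that the star is lighter than the black hole. They leave open heavier stars and shells surrounding the black hole. Under (A.4), Theorem \ref{thm:main} excludes both, for any number of stars and black holes.

Several ingredients of the proof come from these papers. The doubling across the horizons and the factors $1\pm V$ are from \cite{BM,SYY}. Spherical reference solutions and their flattening conformal factor are used in \cite{BSi,LM}. Weighting the scalar curvature with the norm of the Witten spinor is the idea of \cite{Ma}. Lemma \ref{lem:hardy} is obtained from the Dirac estimates of Friedrich \cite{Fr} and Hijazi \cite{Hi} by a duality argument in the style of H\"ormander \cite{Ho}.

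\subsection{Further directions}
We expect the theorem to hold for every equation of state with $\rho,p\ge0$, but we do not prove this. Our weights on a body are functions of $V$ alone and are adapted to one spherical solution. A soft core can support several spherical solutions with the same surface potential, and so it appears to need weights of a different kind.

\subsection{Overview}
Section \ref{sec:setup} fixes the class of solutions. Section \ref{sec:spin} contains the Hardy inequality and the weighted mass identity. In Section \ref{sec:ref} we attach a spherical reference solution to each body, and in Section \ref{sec:weights} we construct the weights. The main theorem is stated and proved in Section \ref{sec:main}. An elementary inequality is checked in Appendix \ref{sec:app}.

\section{Static many-body configurations}\label{sec:setup}

\subsection{Solution assumptions}\label{sec:assume}
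We consider solutions with at least one body or black hole that satisfy the following conditions.
\begin{enumerate}
\item[(A.1)] $M$ is a connected, orientable $3$-manifold with compact, possibly empty, boundary. Outside a compact set it is the exterior of a ball in $\Rbb^3$, on which
\[
g_{ij}=\Bigl(1+\frac{2m}{|y|}\Bigr)\delta_{ij}+O_2(|y|^{-2}),\qquad V=1-\frac m{|y|}+O_2(|y|^{-2}).
\]
\item[(A.2)] $g$ and $V$ are locally $C^{1,1}$, and are smooth up to $\partial M$ outside the support of $p$. They satisfy \eqref{eq:ric}--\eqref{eq:euler} almost everywhere, with $V>0$ in the interior of $M$ and $V=0$ on $\partial M$.
\item[(A.3)] $p\ge0$ is Lipschitz and has compact support in the interior of $M$. The set $\{p>0\}$ has finitely many components $\Omega_1,\dots,\Omega_N$, and $\rho=0$ outside them. In $\Omega_i$ we have $\rho=\rho_i(p)$, where $\rho_i$ is a bounded Borel function on $(0,p_i]$, $p_i=\max_{\Omega_i}p$, with a positive lower bound on each compact subinterval.
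\item[(A.4)] For each $i$ there is a pressure $p_*\in(0,p_i]$, dividing $\Omega_i$ into an \emph{envelope} $\{p\le p_*\}$ and a \emph{core} $\{p>p_*\}$, such that
\begin{equation}\label{eq:env}
6pV<\rho(1-V)\quad\text{in the envelope},
\end{equation}
and such that $\rho=\rho_i(p)$ is Lipschitz on $[p_*,p_i]$ and satisfies there
\begin{align}
p(\rho+p)\frac{d\rho}{dp}&\le\frac34\rho^2, \label{eq:stiff}\\
\int_{p_*}^{p_i}\frac{6p\,dp}{(\rho+p)(\rho+3p)}&\le\frac34. \label{eq:depth}
\end{align}
\end{enumerate}

\begin{rem}\label{rem:assume}$\;$
\begin{enumerate}[(i)]
\item The expansion in (A.1) is the standard form of a static vacuum end \cite{Be}. No regularity of $\partial\Omega_i$ is assumed.
\item Set $x=p/\rho$ and $dh=dp/(\rho+p)$. Then \eqref{eq:stiff} is equivalent to
\begin{equation}\label{eq:xdot}
\frac{dx}{dh}\ge x+\frac14,
\end{equation}
and the integral in \eqref{eq:depth} is $\int 6x(1+3x)^{-1}dh$. If $p\le\rho/2$, it is at most
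\[
\int_0^{1/2}\frac{24x\,dx}{(1+3x)(1+4x)}=8\log\tfrac52-6\log3<\tfrac34 .
\]
If $\rho$ is constant and $p\le\rho$, it is at most $\log2<\frac34$.
\item Suppose that $\rho_i$ is locally Lipschitz and satisfies \eqref{eq:stiff} on all of $(0,p_i]$. Then $x$ is increasing in $p$, and $x\to0$ as $p\to0$, because $\int_0 dp/(\rho+p)$ is finite by \eqref{eq:euler}. Since $V<1$ on $\overline{\Omega}_i$ (see below), \eqref{eq:env} holds for small $p_*$. As \eqref{eq:sound} implies both \eqref{eq:stiff} and $x\le\frac12$, the examples in the introduction satisfy (A.4).
\end{enumerate}
\end{rem}

The function $V$ is subharmonic and not constant, so $V<1$. Integrating \eqref{eq:lap} and using the Hopf lemma on $\partial M$ gives $m>0$. We set
\[
\sigma=4\pi\rho,\qquad \Pi=4\pi pV,\qquad W=|\nabla V|^2,\qquad L=-\Delta+\frac R8=-\Delta+\frac\sigma2 .
\]

\subsection{The fluid variables as functions of $V$}\label{sec:reduce}
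Fix a body $\Omega=\Omega_i$. By \eqref{eq:euler}, $\log V+\int^p dp/(\rho+p)$ is constant on $\Omega$. Hence $V$ is a strictly decreasing function of $p$. It takes a value $V_0>0$ at $p_i$, a value $V_*$ at $p_*$, and a constant value $v<1$ on $\partial\Omega$, with $V_0\le V_*<v$. We regard $\sigma$ and $\Pi$ as functions of $V$, and a prime will always mean $d/dV$. Then $\Pi'=-\sigma$ and $\Pi(v)=0$.

We extend $\sigma$ to \emph{all} real $V<V_0$ by the constant $\sigma(V_0)$, and extend $\Pi$ by $\Pi'=-\sigma$. Define
\[
f=\sigma V+3\Pi,\qquad b_0=V+\frac{6\Pi}\sigma .
\]
Then $\Delta V=f(V)$ in $\Omega$. Also $f>0$ for all $V<v$, since $f'=-2\sigma$ for $V<V_0$. In the core, $(\Pi/\sigma)'=-1+p(\rho+p)\rho^{-2}\,d\rho/dp$. Thus \eqref{eq:env} and \eqref{eq:stiff} give
\begin{equation}\label{eq:b0}
b_0<1\ \text{ on }[V_*,v),\qquad \Bigl(\frac\Pi\sigma\Bigr)'\le-\frac14\ \text{ and }\ b_0'<0\ \text{ a.e. on }(-\infty,V_*].
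\end{equation}

Since $\Delta V>0$ a.e.\ in $\Omega$, we have $\nabla V\ne0$ a.e.\ in $\Omega$. By the coarea formula, a statement that holds for almost every value of $V$ holds almost everywhere in $\Omega$.

\subsection{Doubling}
If $\partial M=\emptyset$, let $\Mh=M$. Otherwise, let $\Mh$ be the double of $M$ along $\partial M$, with $g,\rho,p$ extended evenly and $V$ extended oddly. By \eqref{eq:ric}, $\nabla^2V=0$ on $\partial M$, while $\nabla V\neq0$ there. So $\partial M$ is totally geodesic, and $g$ and $V$ are locally $C^{1,1}$ on $\Mh$. Equations \eqref{eq:ric} and \eqref{eq:lap} continue to hold. We call the reflections of the $\Omega_i$ \emph{mirror bodies}. In these, $\Delta V<0$.

\section{Spinor inequalities}\label{sec:spin}

\subsection{Preliminaries}
Fix a spin structure on $\Mh$, and let $\Dc$ be the Dirac operator. Let $\dot H^1$ be the completion of the compactly supported spinors in the norm $\|\nabla\Psi\|_{L^2}$. We use the following facts from the proof of the positive mass theorem \cite{Wi,PT,Ba}. For a complete, asymptotically flat $C^{1,1}$ metric with compactly supported $R\ge0$, the map $\Dc:\dot H^1\to L^2$ is an isomorphism, and
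\begin{equation}\label{eq:lich}
\int|\Dc\Psi|^2=\int|\nabla\Psi|^2+\frac R4|\Psi|^2,\qquad\Psi\in\dot H^1 .
\end{equation}
Moreover, there is a spinor $\Theta\in W^{2,s}_{\rm loc}$, for all $s<\infty$, on $(\Mh,g)$ with $\Dc\Theta=0$ that tends to a constant unit spinor at the end of $M$, and to zero at the mirror end if there is one. Set $\mu=|\Theta|^2$. At the end of $M$, for every $\tau>0$,
\begin{equation}\label{eq:flux}
\nabla\mu=O(|y|^{-2+\tau}),\qquad\lim_{s\to\infty}\oint_{|y|=s}\partial_{n}\mu=8\pi m .
\end{equation}
At the mirror end, $\Theta=O_1(|y|^{-2+\tau})$. Indeed, the basic decay $\Theta=O_1(|y|^{-1+\tau})$ shows that the flat Dirac operator applied to $\Theta$ is $O(|y|^{-3+\tau})$, and the fundamental solution of that operator decays like $|y|^{-2}$.

The Lichnerowicz formula and the refined Kato inequality for harmonic spinors \cite{CGH} give, almost everywhere,
\begin{equation}\label{eq:kato}
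\Delta\mu=K+3\bigl|\nabla|\Theta|\bigr|^2+2\sigma\mu,\qquad K:=2|\nabla\Theta|^2-3\bigl|\nabla|\Theta|\bigr|^2\ge0 .
\end{equation}
Finally, the metric $u^4g$ has scalar curvature $8u^{-5}Lu$, and $u^{-2}\Theta$ is harmonic for it \cite{Hi}.

\subsection{A Hardy inequality}
\begin{lem}\label{lem:hardy}
Let $u>0$ be locally $C^{1,1}$ on $\Mh$, with $Lu\ge0$ and with $u=1-|V|$ outside a compact set. Let $F$ be Lipschitz with compact support, and suppose that $Lu>0$ a.e.\ on $\{\nabla F\ne0\}$. Then
\begin{equation}\label{eq:hardy}
3\int_{\Mh}F^2u^2\mu\le\int_{\{\nabla F\neq0\}}\frac{u^3|\nabla F|^2}{Lu}\,\mu .
\end{equation}
\end{lem}

\begin{proof}
For $\tau>0$, set $u_\tau=u+\tau$, so that $Lu_\tau\ge Lu$. The metric $\tilde g=u_\tau^4g$ is complete and asymptotically flat, and its scalar curvature $\tilde R\ge0$ has compact support. The spinor $\tilde\Theta=u_\tau^{-2}\Theta$ is harmonic for $\tilde g$. In the next three displays, all operators, norms and integrals refer to $\tilde g$.

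Solve $\Dc\Psi=F\tilde\Theta$ with $\Psi\in\dot H^1$, and put $I=\int F^2|\tilde\Theta|^2$. Since $|\Dc\Psi|^2\le3|\nabla\Psi|^2$, \eqref{eq:lich} yields
\[
\int\tilde R|\Psi|^2\le\frac83I .
\]
Integrating by parts and using $\Dc(F\tilde\Theta)=\nabla F\cdot\tilde\Theta$, we find
\[
I=\operatorname{Re}\int\langle\Psi,\nabla F\cdot\tilde\Theta\rangle\le\Bigl(\int\tilde R|\Psi|^2\Bigr)^{1/2}\Bigl(\int_{\{\nabla F\ne0\}}\frac{|\nabla F|^2|\tilde\Theta|^2}{\tilde R}\Bigr)^{1/2}.
\]
Therefore
\[
I\le\frac83\int_{\{\nabla F\ne0\}}\frac{|\nabla F|^2|\tilde\Theta|^2}{\tilde R}.
\]
Written in terms of $g$, this is \eqref{eq:hardy} with $u_\tau$ in place of $u$. Now replace $Lu_\tau$ by $Lu$ and let $\tau\searrow0$.
\end{proof}

\subsection{The weighted mass identity}
Define the \emph{vacuum weights} by
\begin{equation}\label{eq:vac}
c=\frac1{(1+V)^2},\qquad\nu=\frac1{1+V},\qquad J=\frac4{(1+V)^3}.
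\end{equation}
They satisfy $J'+12c\nu^2=0$ and
\begin{equation}\label{eq:J}
J=c'+6c\nu .
\end{equation}
Suppose that for each body we are given Lipschitz functions $c,\nu,J$ on its interval $[V_0,v]$ that satisfy \eqref{eq:J} and agree with \eqref{eq:vac} at $V=v$. We use these in $\Omega_i$, and we use \eqref{eq:vac} on the rest of $\Mh$, including the mirror bodies. This defines locally Lipschitz functions $c,\nu,J$ on $\Mh$.

\begin{lem}\label{lem:mass}
With $E=2\sigma c-J\Delta V-(J'+12c\nu^2)W$, we have
\begin{equation}\label{eq:mass}
\int_{\Mh}\Bigl(cK+3c\bigl|\nabla|\Theta|-2\nu|\Theta|\nabla V\bigr|^2+E\mu\Bigr)=0 .
\end{equation}
Moreover, $E=0$ a.e.\ in the vacuum region, and $E>0$ a.e.\ in the mirror bodies.
\end{lem}

\begin{proof}
Let $X=c\nabla\mu-J\mu\nabla V$. By \eqref{eq:kato} and \eqref{eq:J},
\[
\Div X=cK+3c\bigl|\nabla|\Theta|\bigr|^2-12c\nu|\Theta|\,\nabla V\cdot\nabla|\Theta|+(2\sigma c-J\Delta V-J'W)\mu,
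\]
which is the integrand in \eqref{eq:mass}. At the end of $M$ we have $c\to\frac14$ and $J\to\frac12$. By \eqref{eq:flux}, the flux of $X$ there is $\frac14\cdot8\pi m-\frac12\cdot4\pi m=0$. At the mirror end, $c=O(|y|^2)$ and $J=O(|y|^3)$ because $m>0$. Hence $X=O(|y|^{-3+2\tau})$, and this flux also vanishes. The statements about $E$ follow from \eqref{eq:vac} and the sign of $\Delta V$.
\end{proof}

\section{Spherical reference solutions}\label{sec:ref}

In this section and the next we fix one body, and work only with the functions $\sigma,\Pi,f,b_0$ of Section \ref{sec:reduce}.

\subsection{The equations}
For a metric $dl^2+r(l)^2g_{S^2}$, the equations $R=4\sigma$ and $\Delta V=f$ become
\begin{equation}\label{eq:ode}
r_l=e,\qquad e_l=\frac{1-e^2}{2r}-\sigma r,\qquad V_l=w,\qquad(r^2w)_l=r^2f .
\end{equation}
For any real $V_c<V_*$, possibly negative, we consider the solution with a regular centre, where $(r,e,V,w)=(0,1,V_c,0)$. The quantity $r\bigl(2erw-(1-e^2)V-2r^2\Pi\bigr)$ is constant along \eqref{eq:ode}, so
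\begin{equation}\label{eq:first}
2erw=(1-e^2)V+2r^2\Pi .
\end{equation}
Since $\sigma$ is Lipschitz near $V_c$, the solution is obtained for small $r$ by applying the contraction principle to
\[
e^2=1-\frac2r\int_0^r\sigma s^2\,ds,\qquad V=V_c+\int_0^r\frac{(1-e^2)V+2s^2\Pi}{2se^2}\,ds;
\]
compare \cite{RS}. Away from the centre $w>0$, because $f>0$. There we may take $V$ as the independent variable, and \eqref{eq:ode} becomes a system that is smooth in $(r,e,w)$ with bounded measurable coefficients. In particular, the solution depends continuously on $V_c$.

If $V_c<V_0$, then, until $V$ reaches $V_0$,
\begin{equation}\label{eq:explicit}
r=\frac{\sin\lambda l}\lambda,\qquad e=\cos\lambda l=\frac{f(V)}{f(V_c)},\qquad w=\frac{f(V_c)}3\,r,\qquad\lambda^2=\frac23\sigma(V_0).
\end{equation}
So $e>0$ in this range. By \eqref{eq:first}, $e$ cannot vanish where $V>0$. As $(r(1-e^2))_l=2\sigma r^2e$, we conclude that $0<e<1$ for $l>0$. Hence the solution either reaches $V=v$ or exists for all $l$, and in both cases $V$ eventually becomes positive.

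Set
\[
\ep=1-e,\qquad b=\frac{2rw}\ep-V .
\]
At the centre, $\ep\sim\sigma r^2/3$ and $rw\sim fr^2/3$, and so $b\to b_0(V_c)$. The definitions and \eqref{eq:first} give
\begin{equation}\label{eq:alg}
2rw=\ep(b+V),\quad 2r^2\Pi=\ep(eb-V),\quad 2f=\sigma(b_0+V),\quad6\Pi=\sigma(b_0-V).
\end{equation}
Using these in \eqref{eq:ode}, we obtain
\begin{equation}\label{eq:der}
\ep'=\frac{2\sigma r^2/\ep-(1+e)}{b+V},\qquad b'=-\frac{2\sigma r^2(b-b_0)}{\ep^2(b+V)},\qquad(\log r^2)'=\frac{4e}{\ep(b+V)} .
\end{equation}
Since $2\sigma r^2(b_0-V)/\ep=6(eb-V)$ by \eqref{eq:alg}, it follows that
\begin{equation}\label{eq:der2}
\bigl(\ep(b-V)\bigr)'=\frac{4e(b-V)-\ep(2b+6V)}{b+V},
\end{equation}
and hence, wherever $b>V$,
\begin{equation}\label{eq:der3}
\Bigl(\log\frac{\ep(b-V)}{r^2}\Bigr)'=\frac2{b+V}-\frac4{b-V}.
\end{equation}

\subsection{Choice of the centre}
\begin{prop}\label{prop:ref}
There is a $V_c<V_*$ for which the solution reaches $V=v$ and satisfies
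\[
b\ge\max\{b_0,1\}\ \text{ on }[V_c,v),\qquad b(v)=1,\qquad e(v)=v .
\]
The functions $b$ and $e$ are Lipschitz on $[V_c,v]$, and $b$ is nonincreasing.
\end{prop}

\begin{proof}
For every $V_c<V_*$, we have $b\ge b_0$ as long as $V\le V_*$. Indeed, $b-b_0$ vanishes at the centre, and by \eqref{eq:b0} and \eqref{eq:der} it is increasing wherever it is negative. So $b$ is nonincreasing in this range.

Let $S$ be the set of $V_c<V_*$ for which $b\ge1$ along the whole solution. It is relatively closed by continuous dependence. It contains no point near $V_*$, because $b_0(V_*)<1$.

We claim that $S$ contains all sufficiently negative $V_c$. Let $Q$ be the value of $r^2w$ at $V=V_0$. By \eqref{eq:explicit}, $r\le1/\lambda$ there, and $Q\to\infty$ as $V_c\to-\infty$. For $V\ge V_0$, we have $r^2w\ge Q$ and $(1/r)'=-e/(r^2w)\ge-1/Q$. Thus $rw\ge Q/r\ge Q\lambda-1$, and $b\ge2rw-1\ge1$ for large $Q$. Since $b$ is nonincreasing for $V\le V_0$, the claim follows.

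Now let $V_c=\max S$. For $V\ge V_*$ we have $b\ge1>b_0$. So $b\ge b_0$ and $b$ is nonincreasing along the whole solution. The right-hand side of \eqref{eq:der3} is bounded for $0\le V<v$, and $\ep(b-V)$ is bounded above. Therefore $r$ is bounded. As $r^2w$ increases, $w$ is bounded below away from the centre, and the solution reaches $V=v$.

If $b(v)>1$, then solutions with slightly larger $V_c$ would also reach $v$, with $b>1$ on $[V_*,v]$. By the first paragraph they would have $b>1$ throughout, contradicting the choice of $V_c$. Hence $b(v)=1$. Since $\Pi(v)=0$, \eqref{eq:alg} gives $e(v)=v$.

Finally, near the centre, $\ep$ is comparable to $r^2$ and
\[
0\le b-b_0\le b_0(V_c)-b_0(V)=O(r^2).
\]
So $\ep'$ and $b'$ are bounded, by \eqref{eq:der}.
\end{proof}

\section{Construction of the weights}\label{sec:weights}

The following proposition connects Lemmas \ref{lem:hardy} and \ref{lem:mass}.

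\begin{prop}\label{prop:weights}
There are Lipschitz functions $c,\nu,J,F$ and a $C^{1,1}$ function $u$ on $[V_0,v]$ with the following properties.
\begin{enumerate}[(i)]
\item $c>0$, $0<\nu<1/(2V)$ and $J=c'+6c\nu$. At $V=v$, these functions agree with the vacuum weights \eqref{eq:vac}.
\item $u>0$, $u'<0$ and $u''\le0$. Also $u(v)=1-v$, $u'(v)=-1$ and $F(v)=0$.
\item For almost every $V\in[V_0,v]$ and every $W\ge0$,
\begin{equation}\label{eq:cert}
2\sigma c-Jf-(J'+12c\nu^2)W\ \ge\ \frac{u^3F'^2W}{\frac12\sigma u-fu'-u''W}-3F^2u^2 .
\end{equation}
\end{enumerate}
\end{prop}

The proof occupies the rest of this section. Let $V_c$ be given by Proposition \ref{prop:ref}. We first define the functions for $V\ge\max\{V_0,V_c\}$. A non-spherical body might reach lower values of $V$ than its reference solution, so we then extend them to $[V_0,V_c]$ in the case $V_0<V_c$.

\subsection{Weights in the range of the reference solution}
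Define $a$ and $u$ by
\[
\frac{a'}a=-\frac1{b+V},\quad a(v)=\frac1{1+v},\qquad\frac{u'}u=-\frac1{b-V},\quad u(v)=1-v,
\]
and set
\begin{gather*}
\nu=\frac1{b+V},\qquad c=a^4\bigl(4V+\ep(b-V)\bigr),\qquad J=4a^4(1+e),\\
F^2u^2=8a^4\Pi\,\frac{eb-V}{b-V}=\frac{16a^4r^2\Pi^2}{\ep(b-V)},\qquad F\ge0 .
\end{gather*}
By \eqref{eq:der3}, $\ep(b-V)/r^2$ is a constant multiple of $u^4/a^2$. Hence $F$ is a constant multiple of $\Pi a^3/u^3$. In particular, $F$ is Lipschitz and vanishes at $v$.

The relation $J=c'+6c\nu$ follows from \eqref{eq:der2}, and we have
\[
u''=\frac{ub'}{(b-V)^2}\le0 .
\]
The other assertions in (i) and (ii) follow from $b\ge1>V>0$, $b(v)=1$ and $e(v)=v$.

To prove (iii), introduce the nonnegative quantities
\[
A=\frac{\sigma(b+b_0)}{2(b-V)},\qquad B=\frac{\sigma(b+V)(b-b_0)}{2(b-V)^2},\qquad Z=4a^4\ep(b-V).
\]
From \eqref{eq:alg} and \eqref{eq:der}, we get
\begin{equation}\label{eq:AB}
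\tfrac12\sigma u-fu'=Au,\qquad-u''w^2=Bu,\qquad A+B=\frac{\sigma(b^2-Vb_0)}{(b-V)^2}.
\end{equation}
We need three more identities. First, by \eqref{eq:alg},
\begin{align*}
2\sigma c-Jf+3F^2u^2&=2\sigma a^4\Bigl[4V+\ep(b-V)-(1+e)(b_0+V)+\frac{2(b_0-V)(eb-V)}{b-V}\Bigr]\\
&=2\sigma a^4\ep\,\frac{(b+V)(b-b_0)}{b-V}=ZB .
\end{align*}
Second, \eqref{eq:der} gives $J'=-4a^4\bigl(2\sigma r^2/\ep+3(1+e)\bigr)/(b+V)$, and so
\[
-(J'+12c\nu^2)=\frac{4a^4}{(b+V)^2}\Bigl[\frac{2\sigma r^2}\ep(b+V)+6(eb-V)\Bigr]=\frac{8a^4\sigma r^2(b+b_0)}{\ep(b+V)^2}=\frac{ZA}{w^2}.
\]
Third,
\[
\frac{F'}F=-\frac\sigma\Pi-\frac3{b+V}+\frac3{b-V}=-\frac{(A+B)(b-V)}{\Pi\,(b+V)},
\]
and therefore $F'^2u^2w^2=Z(A+B)^2$.

Put $\theta=W/w^2$. By these identities and \eqref{eq:AB}, the left-hand side of \eqref{eq:cert} minus the right-hand side equals
\[
Z\Bigl(B+A\theta-\frac{(A+B)^2\theta}{A+B\theta}\Bigr)=\frac{ZAB(1-\theta)^2}{A+B\theta}\ge0 .
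\]
This completes the proof if $V_c\le V_0$.

\subsection{Continuation beyond the centre}
Suppose now that $V_0<V_c$. At $V_c$ we have $e=1$ and $b=b_0$, so that
\begin{equation}\label{eq:centre}
J=\frac{2c}V,\qquad\nu=\frac1{b_0+V},\qquad F^2u^2=\frac{2c\Pi}V,\qquad\frac{u'}u=-\frac\sigma{6\Pi}\qquad\text{at }V=V_c .
\end{equation}
The interval $[V_0,V_c]$ corresponds to pressures in the core. On it we use the variable $h=\log(V_c/V)$, and denote $d/dh$ by a dot. Set
\[
x=\frac\Pi{\sigma V}=\frac p\rho,\qquad D=1+3x,\qquad\xi=\frac xD,\qquad t=\Bigl(\frac\Pi{\Pi(V_c)}\Bigr)^{1/4}\ge1 .
\]
Then $f=\sigma VD$, $\dot\Pi=\Pi/x$ and $\dot t=t/(4x)$. By \eqref{eq:b0},
\[
t''=\frac{t\sigma^2}{16\Pi^2}\bigl(1+4(\Pi/\sigma)'\bigr)\le0 .
\]
We also set
\[
q=\sqrt{5(1-1/t)},\qquad\eta=\frac t{4t+2}=\frac5{2(15-q^2)},\qquad\kappa=2\eta+\xi,
\]
and
\[
\delta=\min\bigl\{8\eta-1+x,\ q\bigl(2\eta+\tfrac25\xi\bigr)\bigr\}.
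\]
Since $\eta\ge\frac16$, we have $\delta\ge0$. Since $\xi<\frac13<\frac52\eta$, we have $(2\eta+\frac25\xi)^2\le2\eta\kappa$. As $2\eta q^2=30\eta-5$, this gives
\begin{equation}\label{eq:delta}
\delta^2\le\kappa(30\eta-5).
\end{equation}

\begin{lem}\label{lem:zeta}
The solution of
\[
x\dot\zeta=\ell\zeta,\qquad\ell:=8\eta-1+x-\delta+6x\xi(\zeta-1),\qquad\zeta|_{h=0}=1,
\]
exists on all of $[V_0,V_c]$ and satisfies $\zeta\ge1$.
\end{lem}

\begin{proof}
The coefficients are continuous and $\ell\ge0$ when $\zeta\ge1$. Hence $\zeta\ge1$ as long as it exists. Since $x-6x\xi=\xi(1-3x)\le\xi-3\xi^2$, we have
\begin{align*}
8\eta-1+x-q\bigl(2\eta+\tfrac25\xi\bigr)-6x\xi&\le\frac{5-5q+q^2}{15-q^2}+\bigl(1-\tfrac25q\bigr)\xi-3\xi^2\\
&\le\frac{5-5q+q^2}{15-q^2}+\frac{(5-2q)^2}{300}.
\end{align*}
By Lemma \ref{lem:elem}, this is at most $\gamma:=(5-q^2)(3-2q)_+/36$. Therefore $\ell\le\gamma+6x\xi\zeta$.

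Let $G(h)=\exp\int_0^h(\gamma/x)\,dh$. Because $dh/x=4\,dt/t=8q\,dq/(5-q^2)$,
\[
\log G\le\frac29\int_0^{3/2}q(3-2q)\,dq=\frac14 .
\]
The bound on $\ell$ gives $\frac d{dh}(G/\zeta)\ge-6\xi G$. By \eqref{eq:depth}, $\int6\xi\,dh\le\frac34$. Hence $G/\zeta\ge1-\frac34\exp(\frac14)>0$, and $\zeta$ stays bounded.
\end{proof}

Let $\omega=1+3\xi(\zeta-1)=(1+3x\zeta)/D$. On $[V_0,V_c]$, define
\[
u=u(V_c)\,\frac{2t+1}3,\qquad\nu=\frac1{2VD},\qquad J=\frac{2\omega c}V,\qquad F^2u^2=\frac{2\zeta c\Pi}V,\quad F>0,
\]
where $c>0$ is the solution of $\dot c/c=3/D-2\omega$ that is continuous at $V_c$. This equation is exactly $J=c'+6c\nu$. The function $u$ is concave and decreasing in $V$, and $\dot u/u=\eta/x$. By \eqref{eq:centre}, the functions $c,\nu,J,F,u,u'$ are continuous at $V_c$. Thus (i) and (ii) hold.

It remains to prove (iii). The terms without $W$ cancel:
\[
2\sigma c-Jf+3F^2u^2=2\sigma c(1-\omega D+3x\zeta)=0 .
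\]
Since $u''\le0$, it suffices to show that
\[
T:=-\frac{V^2}c\Bigl(J'+12c\nu^2+\frac{u^3F'^2}{\frac12\sigma u-fu'}\Bigr)\ge0 .
\]
We have $\frac12\sigma u-fu'=\sigma\kappa u/(2\xi)$ and $\ell=8\eta-1-\delta+x(2\omega-1)$. Differentiating the definition of $F$ gives
\[
2x\frac{\dot F}F=\ell+3\xi-x(2\omega-1)+1-2\eta=3\kappa-\delta .
\]
Also $2\dot\omega=6\zeta\ell/D+6(\zeta-1)\dot x/D^2$. Consequently,
\[
T=\frac{6\zeta\ell}D+\frac{6(\zeta-1)\dot x}{D^2}+2\omega\Bigl(1-2\omega+\frac3D\Bigr)-\frac3{D^2}-\frac{\zeta(3\kappa-\delta)^2}{D\kappa}.
\]
Substituting $6\ell-9\kappa+6\delta=30\eta-6+6x(2\omega-1)-9\xi$ and $3x\zeta/D=\omega-1/D$, we arrive at
\[
T=\frac\zeta D\Bigl(30\eta-5-\frac{\delta^2}\kappa\Bigr)+\frac{(\zeta-1)(6\dot x-6x-1)}{D^2}.
\]
Both terms are nonnegative, by \eqref{eq:delta}, \eqref{eq:xdot} and Lemma \ref{lem:zeta}. This proves Proposition \ref{prop:weights}. \qed

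\section{Uniqueness}\label{sec:main}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
Let $(M,g,V,\rho,p)$ be a solution of the static Einstein--Euler equations that satisfies {\rm(A.1)--(A.4)} and contains at least one body or black hole.
\begin{enumerate}[(i)]
\item If $\partial M\neq\emptyset$, then there are no bodies, and the solution is the exterior of one Schwarzschild black hole.
\item If $\partial M=\emptyset$, then there is exactly one body, it is a ball, $M$ is diffeomorphic to $\Rbb^3$, and the solution is spherically symmetric.
\end{enumerate}
\end{thm}

\begin{proof}
\noindent\underline{Each body contributes a nonnegative term}: For each body, take the functions given by Proposition \ref{prop:weights}, and use $c,\nu,J$ in Lemma \ref{lem:mass}. Choose a smooth, even, concave function $\chi$ on $[-1,1]$ with $\chi(V)=1-|V|$ outside a small interval around $0$. We take this interval so small that its closure contains no value of $V$ on any $\overline\Omega_j$.

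Fix $i$. On $\Omega_i$, let $u$ and $F$ be the functions of $V$ attached to this body. On the rest of $\Mh$, put $u=\chi(V)$ and $F=0$. By Proposition \ref{prop:weights}(ii), $u$ is positive and locally $C^{1,1}$, and $F$ is Lipschitz. Almost everywhere,
\[
Lu=\tfrac12\sigma u-u'\Delta V-u''W .
\]
Each term on the right is nonnegative, including in the other bodies and the mirror bodies, and $Lu>0$ in $\Omega_i$. So \eqref{eq:cert} and Lemma \ref{lem:hardy} give
\[
\int_{\Omega_i}E\mu\ge\int_{\Omega_i}\Bigl(\frac{u^3|\nabla F|^2}{Lu}-3F^2u^2\Bigr)\mu\ge0 .
\]

All the remaining terms in \eqref{eq:mass} are pointwise nonnegative, and hence vanish. Thus, almost everywhere,
\begin{equation}\label{eq:equal}
K=0,\qquad\nabla|\Theta|=2\nu|\Theta|\nabla V,\qquad E\mu=0\ \text{ in the mirror bodies}.
\end{equation}
Let $\beta=1+V$ outside $\bigcup_i\Omega_i$. In each body, let $\beta$ be the function of $V$ with $\beta'=\nu\beta$ and $\beta(v)=1+v$. Then $\beta$ is positive and locally $C^{1,1}$ on $\Mh$. By \eqref{eq:equal}, $|\Theta|/\beta^2$ is constant, and its value at the end of $M$ is $\frac14$. In particular, $\Theta$ has no zeros.

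\smallskip
\noindent\underline{The case $\partial M\ne\emptyset$}: Since $E>0$ in any mirror body and $\mu>0$, \eqref{eq:equal} shows that there are no bodies. The solution is therefore static vacuum and asymptotically flat, with a compact boundary on which $V=0$ and $\nabla V\ne0$. By the theorem of Bunting and Masood-ul-Alam \cite{BM}, every such solution is a Schwarzschild exterior. This proves (i).

\smallskip
\noindent\underline{The case $\partial M=\emptyset$}: Inserting $K=0$ and $\mu=\beta^4/16$ into \eqref{eq:kato} gives $L\beta=0$. So $\bar g=\beta^4g$ is scalar flat. Its harmonic spinor $\beta^{-2}\Theta$ has constant length, and hence is parallel by the Lichnerowicz formula. In three dimensions a nonzero parallel spinor determines a parallel orthonormal frame. Thus $\bar g$ is flat. Being complete and asymptotically flat, $(M,\bar g)$ is Euclidean $\Rbb^3$.

Denote trace-free parts by a circle. From \eqref{eq:ric} and the transformation law of the Ricci tensor,
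\[
0=\Ric(\bar g)^\circ=\Bigl(\frac1V-2\nu\Bigr)(\nabla^2V)^\circ+(4\nu^2-2\nu')(dV\otimes dV)^\circ ,
\]
while $(\nabla^2V)^\circ=(\bar\nabla^2V+4\nu\,dV\otimes dV)^\circ$. Now $1/V-2\nu>0$, both in vacuum and in the bodies. Hence, in vacuum and in each body,
\[
(\bar\nabla^2V+k(V)\,dV\otimes dV)^\circ=0
\]
for a locally bounded function $k$. Let $\phi''=k\phi'$ with $\phi'>0$. Then the Euclidean Hessian of $\phi(V)$ is a multiple of the identity. On a connected open set this forces
\begin{equation}\label{eq:quad}
\phi(V)=\alpha|y|^2+\text{an affine function of }y,
\end{equation}
where $\alpha$ is constant and $y$ now denotes Euclidean coordinates for $\bar g$.

Number the bodies so that $\Omega_1$ has the largest surface potential $v_1$, and let $O=\{V>v_1\}$. This set lies in the vacuum region. By the maximum principle it has no bounded component, so it is connected. On $O$, the function $\phi(V)$ is nonconstant and bounded below, and therefore $\alpha>0$ in \eqref{eq:quad}. After a translation, $V$ is a strictly increasing function of $|y|$ on $\overline O$. Since $V=v_1$ on $\partial O$, it follows that $O=\{|y|>s\}$ for some $s>0$.

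By the strong maximum principle, $V<v_1$ in the ball $\{|y|<s\}$. This ball contains all the bodies and does not meet $\partial\Omega_1\subset\{V=v_1\}$. As it is connected, it equals $\Omega_1$, and so $N=1$. Finally, \eqref{eq:quad} holds in $\Omega_1$ and $V$ is constant on $\{|y|=s\}$, so $V$ is radial in $\Omega_1$ as well. Hence $V$, $\beta$, $\rho$, $p$ and $g=\beta^{-4}\bar g$ are spherically symmetric. This proves (ii).
\end{proof}

\begin{rem}
Only the scalar equations $R=16\pi\rho$ and \eqref{eq:lap}, together with the dependence of $\rho$ and $p$ on $V$ in each body, were needed on $\Mh$ to exclude bodies outside a black hole and to obtain conformal flatness. The Robinson-type identities on which \cite{BSi,LM,SYY} are based play no role.
\end{rem}

\appendix
\section{An elementary inequality}\label{sec:app}

\begin{lem}\label{lem:elem}
For $0\le q\le\sqrt5$,
\[
\frac{5-5q+q^2}{15-q^2}+\frac{(5-2q)^2}{300}\le\frac{(5-q^2)(3-2q)_+}{36}.
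\]
\end{lem}

\begin{proof}
Both terms on the left are decreasing; the derivative of the first is $-5(3-q)(5-q)/(15-q^2)^2$. At $q=\frac32$ their sum is $-\frac1{51}+\frac1{75}<0$. This settles $q\ge\frac32$.

For $q\le\frac32$, the right-hand side minus the left-hand side, multiplied by $900(15-q^2)$, equals
\[
q\Bigl[940\bigl(q-\tfrac43\bigr)^2+q^3(87-50q)-\frac{190-15q}9\Bigr].
\]
The first two terms in the bracket are nonnegative, and the subtracted term is less than $22$. The first term exceeds $100$ for $q\le1$, and the second is at least $37$ for $1\le q\le\frac32$.
\end{proof}

\end{document}
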